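\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\cR}{\check{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bv}{{\bm v}}
\newcommand{\sr}{\mathsf{r}}

\begin{document}

\title[Open spin chains with non-commuting boundaries]{Nested algebraic Bethe ansatz for orthogonal and symplectic open spin chains\\ with non-commuting boundaries}
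\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Bethe eigenvectors for $\mfso_N$- and $\mfsp_N$-symmetric open spin chains whose two boundary matrices share a block decomposition, but need not be diagonal and need not commute. The sites carry arbitrary finite-dimensional irreducible representations of the Yangian, and $N$ may be odd. Unless both boundaries are of type CI or both are of type BDI, the construction applies to boundaries in general position and relates the spectral problem to that of open XXX chains. For diagonal and rank-breaking boundaries, including one of each kind, we give the eigenvalues and the Bethe equations in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integrable open spin chain is specified by an $R$-matrix, a quantum space and two solutions $K^\pm$ of the reflection equation \cite{Ch,Sk}. The algebraic Bethe ansatz seeks eigenvectors of its transfer matrix by applying creation operators to a vacuum. For orthogonal and symplectic chains the exchange relations of these operators are complicated, and the main difficulty is to show that the unwanted terms cancel. If $K^+$ and $K^-$ cannot be diagonalised together, the highest vector is in general not even an eigenvector.

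Chains of vector representations with diagonal boundaries were treated by the analytical Bethe ansatz in \cite{AACDFR} and by the algebraic one in \cite{LiSh,GoPa}. Gombor \cite{Go} found Bethe equations for the rank-breaking boundary $\mfso_p\oplus\mfso_q$, with $p$ and $q$ odd, without deriving the cancellation of the unwanted terms. Gerrard and Regelskis \cite{GeRe} proved the eigenvector property for a family of higher representations. They assume that $N$ is even, that one boundary is trivial and that the other is diagonal. More recently, Bethe vectors of closed chains of all classical types were constructed in \cite{LPR}. For non-diagonal boundaries, functional methods have produced eigenvalues of fundamental chains, see for instance \cite{CYSW,Li}, and the eigenvectors of the XXX chain are known \cite{BeCr,KMNT}. We know of no construction of eigenvectors for orthogonal or symplectic chains of arbitrary rank with boundaries in general position.

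In this paper we extend the main theorems of \cite[Sections 5.6 and 5.7]{GeRe} to all $N$, to all tensor products of finite-dimensional irreducible representations, and to two non-trivial boundaries that need not commute. Our main result is Theorem \ref{T:main}. It performs the nesting with respect to a block decomposition shared by $K^+$ and $K^-$, whatever the sizes of the blocks. We draw two consequences. Corollary \ref{C:cartan} gives explicit eigenvalues and Bethe equations for diagonal and rank-breaking boundaries, and includes the type DI(b) left out in \cite{GeRe}. Corollary \ref{C:xxx} treats boundaries in general position for the pairs of types CII--CII, CI--CII, DIII--DIII and DI--DIII. For the pairs CI--CI and BDI--BDI in general position our method gives at best a reduction to a smaller chain of the same kind. We do not prove completeness, and Example \ref{E:incomplete} shows that it can fail.

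Our Bethe vector is a sum of closed-chain Bethe vectors over all sign changes of the rapidities. Such sums go back to Gaudin \cite{Ga}, and for the XXZ chain they are the boundary-bulk decomposition of \cite{KKMNST}. We write the Bethe equations in the scattering form of Yang \cite{Ya}. The creation operators come from a block version of the twist $\mathcal R^-$ of Gautam, Toledano Laredo and Wendlandt \cite{GTW}; the link between Bethe vectors and Drinfeld currents is due to \cite{EKP}. We regard $K^\pm$ as two-site boundary states, as in \cite{GhZa,GoPo}. The key step is Proposition \ref{P:kill}, by which the symmetrised creation operators annihilate these states. It removes all unwanted terms at once.

Section 2 fixes the notation and the boundary conditions. Section 3 describes the chain and a graded tensor product of Yangian modules. Section 4 constructs the creation operators and their exchange relation. Section 5 studies the reflection of excitations at a boundary. Section 6 contains the main results.

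\section{Preliminaries and definitions}

\subsection{Lie algebras and matrix operators}

Let $\g$ be $\mfso_N$ with $N\ge3$ or $\mfsp_N$ with $N\ge2$. In $\pm$ and $\mp$ the upper sign refers to the orthogonal case, except when the sign labels a boundary, a generator or a rapidity. Put $n=\lfloor N/2\rfloor$, $\ka=N/2\mp1$ and $\bar\imath=N+1-i$. The space $V=\C^N$ carries a symmetric or skew form pairing $e_i$ with $e_{\bar\imath}$. We write $A^t$ for the adjoint of $A$, so that $\g=\{A:A^t=-A\}$. We use the invariant form $(A,A')=\frac12\tr AA'$, the simple roots $\alpha_i$ of the upper triangular Borel subalgebra, and root vectors with $(x^+_\beta,x^-_\beta)=1$. We abbreviate $x^\pm_{\alpha_i}$ to $x_i^\pm$.

Let $P$ be the permutation of $V\ot V$ and let $Q=P^{t_1}$. The Casimir tensor is $P-Q$, and
\[
R(u)=I-\frac Pu+\frac Q{u-\ka},\qquad R^{t_1}(u)=R(\ka-u),\qquad R(u)R(-u)=1-u^{-2}.
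\]
Let $\omega$ span the image of $Q$. We identify $\mathrm{End}(V)$ with $V\ot V$ by $A\mapsto(A\ot1)\omega$. Then $A_1\ot A_2$, $P$ and $Q$ send $A$ to $A_1AA_2^t$, $\pm A^t$ and $\tr(A)I$, respectively.

\subsection{Block decompositions}

A \emph{block decomposition} is a splitting $V=V_1\oplus\dots\oplus V_k$, $k\ge2$, into spans of consecutive basis vectors, whose projectors satisfy $\Pi_p^t=\Pi_{p'}$ with $p'=k+1-p$. If $\g$ is orthogonal and $k$ is even, we require $\dim V_{k/2}\ge2$. For odd $k$ we call $V_{(k+1)/2}$ the middle block.

The eigenvalue of $h=\frac12\sum_p(p'-p)\Pi_p\in\g$ on a vector of a $\g$-module is its \emph{degree}. In particular $\g=\bigoplus_j\g_j$. Simple roots have degree $0$ or $1$, so $\lv=\g_0$ is a Levi subalgebra and $\g_1$ generates $\bigoplus_{j>0}\g_j$. We have
\[
\g_{-1}=\bigoplus_{1\le a\le k/2}E_a,\qquad E_a=\{f\in\g_{-1}: f\,\Pi_p=0\text{ for }p\ne a,\,k-a\},
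\]
and we call $a$ a \emph{colour}. Write $\tr_{\le p}A=\sum_{l\le p}\tr(\Pi_lA)$, define $\tr_{\ge p}$ likewise, and put $n_p=\tr_{\le p}I$. With $[\cdots]$ equal to $1$ or $0$ according as the condition holds or not, set
\begin{equation}\label{s}
2s_p=n_p\mp[2p>k]\mp[2p\ge k],\qquad\text{so that}\quad s_p+s_{k-p}=\ka .
\end{equation}

\subsection{Boundary conditions}

We use the following solutions of the reflection equation
\[
R(u-v)K_1(u)R(u+v)K_2(v)=K_2(v)R(u+v)K_1(u)R(u-v),
\]
and all their conjugates by $O_N$ or $Sp_N$, see \cite{AACDFR,GeRe}.
\begin{itemize}
\item[(a)] $K(u)=uG+dI$ with $G^2=I$ and $G^t=\varepsilon G$. If $\varepsilon=-1$ (types CI and DIII), then $d$ is arbitrary. If $\varepsilon=1$ (types CII and BDI, and the trivial boundary), then $d=-\frac14\tr G$.
\item[(b)] For $\g=\mfso_N$, $r\ne\bar r$ and $c+c'=\ka-1$,
\[
K(u)=(u-c)(u-c')\Big(I-\frac{2u}{u-c}\,e_{rr}-\frac{2u}{u-c'}\,e_{\bar r\bar r}\Big).
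\]
\item[(c)] For $\g=\mfso_4$ and any $c,c'$,
\[
K(u)=(u-c)(u-c')\diag\Big(1,-\frac{u+c}{u-c},-\frac{u+c'}{u-c'},\frac{(u+c)(u+c')}{(u-c)(u-c')}\Big).
\]
\end{itemize}
In every case $K(0)$ is a scalar, and we denote the leading coefficient of $K(u)$ by $G$. Cases (b) and (c) are of type BDI. An element of $\g$ that commutes with $G$ commutes with $K(u)$.

\begin{defn}\label{D:adapted}
The matrix $K(u)$ is adapted to a block decomposition if it commutes with $h$. In case (b) we also require the plane $\ker(G+I)$ to lie in $V_1\oplus V_k$ or in a middle block of dimension at least $3$.
\end{defn}

The second condition ensures that the simple roots of the subalgebra $\mfso_{N-2}$ acting on $\ker(G-I)$ have degree at most $1$. An adapted matrix of the form (b) or (c) is conjugate to the displayed one by a block-diagonal isometry.

\begin{lemma}\label{L:position}
Let $K^+$ and $K^-$ be as above, with $G^+G^-$ diagonalisable. Suppose that they are not both of type CI, and not both orthogonal with $G^t=G$. After a simultaneous conjugation they are adapted to a block decomposition with all $\dim V_p\le2$, which has no middle block in the symplectic case.
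\end{lemma}

\begin{proof}
The involutions $G^\pm$ generate a dihedral group, and $V$ is a sum of irreducible modules of dimension at most $2$. The algebra they generate is stable under $t$. Hence $V$ is an orthogonal sum of hyperbolic pairs of isotropic irreducible modules and of pairwise non-isomorphic non-degenerate irreducible modules.

A non-degenerate line occurs only if $\g$ is orthogonal and both $G^\pm$ are symmetric. On a non-degenerate irreducible plane the $G^\pm$ are traceless and do not commute. In the symplectic case they are then both skew. In the orthogonal case they are not both skew, so in an isotropic basis one is $\diag(1,-1)$ and the other is antidiagonal. This determines the module. Thus there is at most one non-degenerate summand, and we place it in the middle.

In case (b) each hyperbolic pair meets $\ker(G+I)$ in even dimension, so this plane lies in one pair, which we place outermost. If $\g$ is orthogonal, $k$ is even and the two innermost blocks are lines, we merge them.
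\end{proof}

From now on a block decomposition and two adapted matrices $K^\pm$ are fixed.

\section{Symmetries and representations of the spin chain}

\subsection{The Yangian}

Let $Y$ be the Yangian of $\g$ with Drinfeld generators $x^\pm_{i,r}$, $\xi_{i,r}$, in the conventions of \cite{GTW} with $\hbar=-1$ and the invariant form chosen above. Put $\xi_i(v)=1-\sum_r\xi_{i,r}v^{-r-1}$, and let $Y^0$ be the commutative algebra generated by the $\xi_{i,r}$. By a \emph{module} we mean one isomorphic to a tensor product of finite-dimensional irreducible $Y$-modules. The shift of $X$ by $z$ is denoted $X(z)$. We need four known facts.

(Y1) There is a linear map $H\mapsto\Theta(H)$ from the Cartan subalgebra to $Y^0$ such that $[\Theta(H),x^\pm_{i,r}]=\pm\alpha_i(H)x^\pm_{i,r+1}$. The shift by $z$ replaces $\Theta(H)$ by $\Theta(H)+zH$, and
\[
\Delta\Theta(H)=\Theta(H)\ot1+1\ot\Theta(H)+\sum_{\beta>0}\beta(H)\,x^-_\beta\ot x^+_\beta ,
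\]
see \cite[Sections 2 and 3]{GTW}. We put $\Theta=\Theta(h)$. It is central in the algebra $Y_\lv$ generated by $\lv$ and $Y^0$.

(Y2) The joint eigenvalues of the $\xi_i(v)$ are called $\ell$-weights. The operator $\Delta\xi_i(v)$ is triangular with diagonal part $\xi_i(v)\ot\xi_i(v)$. Put
\[
S_{ij}(v)=\frac{v-\frac12(\alpha_i,\alpha_j)}{v+\frac12(\alpha_i,\alpha_j)},\qquad A_{j,z}=\big(S_{ij}(v-z)\big)_{i}.
\]
The $A_{j,z}$ are multiplicatively independent, and the ratio of two $\ell$-weights of a module is a Laurent monomial in them \cite{Kn,FR,GT}. We say that $A_{j,z}$ \emph{occurs} in the module if it appears in such a ratio.

(Y3) For generic $z$ the module $X(z)\ot Z$ is isomorphic to the Drinfeld tensor product \cite[Section 4]{GTW}. On the latter, $\Theta$ acts as $\Theta\ot1+1\ot\Theta$, and $x^\pm_i$ acts as a sum of two terms, each of which changes the weight of one factor only.

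(Y4) For irreducible $X$, $Z$ there is an intertwiner $\sigma_{X,Z}:X\ot Z\to Z\ot X$ which is rational in the relative shift, generically invertible, and unique up to a scalar. These maps satisfy the braid relation \cite{Dr,GTW}. We extend them to tensor products by composition.

For the vector representation, $\sigma_{V(u),V(v)}=PR(u-v)$. We choose the origin of $u$ so that $\Theta$ acts on $V_p\subset V(u)$ by a scalar $\theta_p(u)$ with
\begin{equation}\label{theta}
\theta_p(u)-\theta_{p+1}(u)=u-s_p .
\end{equation}

\subsection{The transfer matrix}

The quantum space is an arbitrary module $M$. Its subspace of highest degree is the \emph{vacuum sector} $M^0$. Write $\sigma_{V(u),M}$ as $T(u)$ followed by the flip. Up to scalar factors, this gives the monodromy matrices of all tensor products of finite-dimensional irreducible representations of the extended Yangian $X(\g)$, see \cite{AMR,We}. Sklyanin's transfer matrix is
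\[
\tau(u)=\tr\big(K^+(\ka-u)^t\,T(u)\,K^-(u)\,T^t(\ka-u)\big).
\]
A simultaneous conjugation of $K^\pm$ only replaces $M$ by another module.

Put $U=U(u)=V(u)\ot V(\ka-u)$, and pair $U(u)$ with $U(\ka-u)$ by $\langle A,A'\rangle=\tr(A^tA')$. The \emph{boundary states} are
\[
\varphi^-=K^-(u)\in U,\qquad \varphi^+=\langle\,\cdot\,,K^+(\ka-u)\rangle\in U^* .
\]
Both have degree zero, and
\begin{equation}\label{tau}
\tau(u)\,y=(1\ot\varphi^+)\,\sigma_{U,M}(\varphi^-\ot y)\qquad\text{for } y\in M.
\end{equation}
Under the pairing, $\g$ is skew-adjoint and the adjoint of an intertwiner $PR$ is again one. By (Y1) and \eqref{theta}, $\Theta$ is self-adjoint up to an additive constant.

Let $U'=U(u')$ have boundary states $\varphi'^{\pm}$. Then
\begin{equation}\label{KT}
\sigma_{U',U}(\varphi'^-\ot\varphi^-)\propto\varphi^-\ot\varphi'^-,\qquad
(\varphi^+\ot\varphi'^+)\,\sigma_{U',U}\propto\varphi'^+\ot\varphi^+ .
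\end{equation}
Indeed, the first left-hand side is
\[
R_{02}(u'+u-\ka)R_{01}(u'-u)K^-_0(u')R_{01}(u'+u)R_{02}(u'-u+\ka)K^-_1(u)\,\omega_{12}.
\]
Use $R_{02}(u'-u+\ka)\omega_{12}=R_{01}(u-u')\omega_{12}$, the reflection equation, and then crossing and unitarity. What remains is a multiple of $K^-_0(u')K_1^-(u)\omega_{12}$. The second relation is the adjoint of the first, taken for $K^+$.

The residue of $PR(z)$ at $z=\ka$ is $\pm Q$. Hence $I$ spans a submodule of $U(0)$, and $\tr$ is a module map from $U(\ka)$ onto a one-dimensional module.

\subsection{The graded tensor product}

Let $X$ and $Z$ have generic relative shift. On subspaces of $X\ot Z$ with different degrees in $X$, the operator $\Theta\ot1+1\ot\Theta$ has disjoint spectra. We can therefore solve
\begin{equation}\label{J}
J\,\Delta\Theta=(\Theta\ot1+1\ot\Theta)\,J
\end{equation}
recursively for a unique $J=J_{X,Z}$ of total degree zero such that $J-1$ lowers the degree of $X$. It is rational in the shifts and commutes with module maps in either factor. Let $X\odot Z$ be the space $X\ot Z$ with the action $J\Delta(\cdot)J^{-1}$, and put $\cR_{X,Z}=J_{Z,X}\,\sigma_{X,Z}\,J_{X,Z}^{-1}$.

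\begin{lemma}\label{L:J}
(i) The algebra $Y_\lv$ acts on $X\odot Z$ by the part of $\Delta$ that preserves both degrees. The map $\cR_{X,Z}$ preserves the degrees of $X$ and of $Z$.

(ii) The product $\odot$ is associative, and
\begin{equation}\label{cocycle}
J_{X,Z}\,J_{X\ot Z,W}=J_{X\odot Z,W}\,J_{X,Z}=J_{X,Z\odot W}\,J_{Z,W}.
\end{equation}

(iii) An element of $\g_{\pm1}$ acts on $X\odot Z$ as a sum of two terms, each changing the degree of one factor only. For $x\in\g_1$ the term changing $X$ is $x\ot1$. For $f\in\g_{-1}$ the term changing $Z$ is $1\ot f$.

(iv) The operators $J^{\pm1}_{X,Z\odot W}$ lower the degree of neither $Z$ nor $W$. Their parts preserving the degree of $W$ are $J^{\pm1}_{X,Z}$.

(v) If $X$ and $Z$ depend regularly on parameters, then $J_{X,Z}$ is regular wherever no $A_{j,z}$ occurs in both.
\end{lemma}

\begin{proof}
A map that commutes with $h$ and with the sum of the operators $\Theta$ of the factors preserves the degree of each factor. This gives (i). The first equality in \eqref{cocycle} holds because $J_{X,Z}$ is a module map. The last two members both conjugate $\Theta$ to the sum of three copies of $\Theta$, so they differ by a block-diagonal factor. Both have identity diagonal blocks, so they agree.

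Likewise, the isomorphism in (Y3) identifies $X\odot Z$ with the Drinfeld tensor product and preserves both degrees. This proves the first claim of (iii) for simple root vectors, and $\lv$-equivariance extends it to $\g_{\pm1}$. The other claims hold because $J^{\pm1}-1$ lowers $X$ and raises $Z$. The recursion for $J_{X,Z\odot W}$ uses only the action of $\Theta$ and $\g_1$ on $Z\odot W$, so (iv) follows from (iii).

For $y\in Y^0$, each block $J_*$ of $J$ satisfies an equation $y'J_*-J_*y''=(\text{terms with shorter blocks})$, where $y'$ and $y''$ are diagonal blocks of $\Delta(y)$. Under the hypothesis of (v), (Y2) provides a $y$ for which $y'$ and $y''$ have disjoint spectra. Induction proves (v).
\end{proof}

By (v) and continuity, these properties remain valid for the products of $U(u)$ with $M$ or $U(u')$ when $u$ and $u'$ are generic.

\section{Creation operators and exchange relations}

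\subsection{Nested $R$-matrices}

A \emph{rapidity} is a complex number $v$ with a colour $a$ attached. We put $E(v)=E_a$ and give $-v$ the same colour. For $\bv=(v_1,\dots,v_m)$ put $E(\bv)=E(v_1)\ot\dots\ot E(v_m)$. For $f\in E_a$ define the current
\[
f(v)=(v+\ad\Theta)^{-1}f=\sum_{r\ge0}f_r\,v^{-r-1},\qquad f_r=(-\ad\Theta)^rf .
\]
It is a rational function of $v$ on every module.

Let $W(v)$ be the irreducible module with a lowest vector $w$ such that $x^+_{i,r}w=v^rx^+_iw$, the weight of $w$ being minus the sum of the fundamental weights with $x_i^-\in E_a$. There is one such $i$, unless $E_a$ adjoins an orthogonal middle block of dimension $2$, in which case there are two. We count degrees in $W(v)$ from $w$. Since $\Theta$ commutes with $\lv$, we have $[\Theta,x]w=v\,xw$ for $x\in\g_1$. By the PBW theorem, the subspaces of degree $0$ and $1$ are therefore $\C w$ and $W^1(v)=\g_1w$. We identify $W^1(v)$ with $E(v)^*$ by $xw\mapsto(x,\cdot)$.

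Restrict $\cR_{W(v),X}$ to $W^1(v)\ot X$, multiply it on the right by the inverse of its restriction to $w\ot X$, and transpose in $W^1(v)$. This gives an operator
\[
\cR_{X,v}:X\ot E(v)\to E(v)\ot X .
\]
For a tuple $H$ we denote by $\cR_{X,H}$ the product of these operators that moves $X$ through $E(H)$.

Normalise $\cR_{W(v),W(v')}$ to fix $w\ot w$. On $W^1(v)\ot w$ it is a scalar $\psi(v,v')$, by Schur's lemma and, when $E(v)$ is reducible, the symmetry of the Dynkin diagram. In
\[
W(\bv)=W(v_m)\odot\dots\odot W(v_1)
\]
we rescale the vectors of $W^1(v_j)$ by $\prod_{l>j}\psi(v_j,v_l)$. After this, the exchange of two adjacent factors of degree at most $1$ is the plain flip whenever one of them is $w$. Transposing the remaining block gives
\[
\cR(v,v'):E(v)\ot E(v')\to E(v')\ot E(v),\qquad \cR(v',v)\cR(v,v')=1 .
\]
The operators $\cR_{X,Z}$, $\cR_{X,v}$ and $\cR(v,v')$ satisfy all braid relations among themselves. Indeed, these are blocks of the braid relation for $\sigma$, and the blocks containing a factor $w$ show that the normalising factors cancel.

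\subsection{Creation operators}

\begin{defn}
The creation operator $B_X(\bv):X\ot E(\bv)\to X$ is the block of $J^{-1}_{X,W(\bv)}$ that maps $X\ot w^{\ot m}$ to $X\ot W^1(v_m)\ot\dots\ot W^1(v_1)$, transposed in the $W^1(v_j)$. The same block of $J_{X,W(\bv)}$ is denoted $\bar B_X(\bv)$.
\end{defn}

Both are computed by the finite recursion \eqref{J}. They lower the degree by $m$, commute with module maps, and are unchanged when $\bv$ is reordered by means of the $\cR(v,v')$. Below, $\sum_{H\sqcup I}$ runs over the splittings of $\bv$ into two subtuples, and $E(\bv)$ is identified with $E(H)\ot E(I)$ by such a reordering.

\begin{lemma}\label{L:B}
We have $\bar B_X(v)(y\ot f)=-B_X(v)(y\ot f)=f(v)y$. For $m\ge1$ and $x\in\g_1$,
\begin{gather}
\sum_{H\sqcup I}\bar B_X(I)\,B_X(H)=0,\label{inv}\\
[x,B_X(\bv)]=\sum_{H\sqcup I,\ |H|=1}\big((x,\cdot)\ot B_X(I)\big)\cR_{X,H}-\sum_{H\sqcup I,\ |I|=1}B_X(H)\ot(x,\cdot).\label{comm}
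\end{gather}
On $X\ot M^0\ot E(\bv)$ and on $M^0\ot X\ot E(\bv)$, respectively,
\begin{align}
B_{X\ot M}(\bv)&=\sum_{H\sqcup I}\big(B_X(H)\ot B_M(I)\big)\,\cR_{M,H},\label{cop1}\\
B_{M\ot X}(\bv)\,J_{M,X}^{-1}&=\sum_{H\sqcup I}B_X(I)\,C(H).\label{cop2}
\end{align}
Here $C(H):M^0\ot X\ot E(H)\to M\ot X$ is independent of $I$ and does not lower the degree of $X$. Its part preserving that degree is $B_M(H)\cR_{X,H}$.
\end{lemma}

\begin{proof}
The first claim is \eqref{J} for $m=1$. Consider the block of $J^{-1}_{X,W(\bv)}$ which raises the factors in $I$ when those in $H$ are already raised. Reorder $W(\bv)$ as $W(I)\odot W(H)$. By Lemma \ref{L:J}(iv) this block is $B_X(I)$, and the same holds for $J$ and $\bar B$. Thus $JJ^{-1}=1$ gives \eqref{inv}.

Next, $(x\ot1+1\ot x)J^{-1}=J^{-1}x$, where on the right $x$ acts on $X\odot W(\bv)$. By Lemma \ref{L:J}(iii), the term of $x$ which raises a given factor is found by moving this factor to the far left, applying $x$ and moving it back. This gives \eqref{comm}.

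Finally, \eqref{cocycle} gives $J^{-1}_{X\ot Z,W}=J^{-1}_{Z,W}J^{-1}_{X,Z\odot W}J_{X,Z}$. Let the middle operator raise the factors in $H$. The left one then contributes $B_Z(I)$. In the middle one we may delete the factors in $I$, by Lemma \ref{L:J}(iv). Replacing $Z\odot W(H)$ by $W(H)\odot Z$ and using (iv) again, we see that its part preserving the degree of $Z$ is $B_X(H)\cR_{Z,H}$. Applied to the pair $(M,X)$, this is \eqref{cop2}. Applied to $(X,M)$, it is \eqref{cop1}, because the degree of $M^0$ cannot be raised.
\end{proof}

For $m=1$, relation \eqref{comm} makes the nested Lax operator explicit:
\begin{equation}\label{lax}
\cR_{X,v}(y\ot f)=f\ot y-\sum_{x^-_\beta\in E(v)}x_\beta^-\ot[x^+_\beta,f(v)]\,y .
\end{equation}
Since $\sigma_{U,M}$ is a module map and equals $J^{-1}_{M,U}\cR_{U,M}$ on $U\ot M^0$, we also obtain the exchange relation.

\begin{crl}
On $U\ot M^0\ot E(\bv)$ we have
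\begin{equation}\label{exch}
\sigma_{U,M}\sum_{H\sqcup I}\big(B_U(H)\ot B_M(I)\big)\cR_{M,H}=\sum_{H\sqcup I}B_U(I)\,C(H)\,\cR_{U,M}.
\end{equation}
\end{crl}

\subsection{Poles and asymptotics}

\begin{lemma}\label{L:poles}
(i) The poles of $B_X(\bv)$ and $\bar B_X(\bv)$ lie on hyperplanes $v_j=\mathrm{const}$ and on the poles of the $\cR(v_i,v_j)$. For $X=V(u_1)\ot V(u_2)$, those depending on $u_1,u_2$ have the form $v_j-u_i=\mathrm{const}$.

(ii) The difference $B_X(\bv)-B_X(v_2,\dots,v_m)B_X(v_1)$ has no pole on $v_1=\mathrm{const}$. The difference $\bar B_X(\bv)-\bar B_X(v_m)\bar B_X(v_1,\dots,v_{m-1})$ has no pole on $v_m=\mathrm{const}$.

(iii) Suppose that $B_X(v)$ and $B_Z(v)$ have simple and distinct poles. The residues of $B_{X\odot Z}(v)$ at these poles are those of $B_X(v)\cR_{Z,v}$ and of $1\ot B_Z(v)$, respectively.

(iv) For generic $\bv$, $m\ge1$ and $y\in E(\bv)$ there is $z\in\g_{-m}$ such that, as $u\to\infty$,
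\[
B_{U(u)}(\bv)(A\ot y)=u^{-1}(zA+Az)+O(u^{-2}).
\]
The same holds for $-\bar B$.
\end{lemma}

\begin{proof}
(i) The module $W(\bv)$ is regular outside hypersurfaces invariant under a common shift of the $v_j$. By Lemma \ref{L:J}(v), all other poles are as stated. Now expand $B_X(\bv)$ at infinity in a common shift. By \eqref{J}, the coefficients are polynomials in the matrices of $\Theta$ and $\g_1$ between subspaces of $W(\bv)$ in which all factors have degree at most $1$. By Lemma \ref{L:J}(iii), these matrices are regular wherever the $\cR(v_i,v_j)$ are. A shift-invariant pole would show up in one of the coefficients.

(ii) Write $W(\bv)=W(v_m)\odot W'$. By \eqref{cocycle},
\[
J_{X,W(v_m)}^{-1}\,J_{X,W(\bv)}=J_{X\ot W(v_m),W'}\,J^{-1}_{W(v_m),W'} .
\]
For any fixed $v_m$, the right-hand side and its inverse are regular when $W'$ is generic. The corner block of the left-hand side is the second difference. The corner block of its inverse is the first difference, after $v_m$ is moved to the first place.

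(iii) The part of $f(v)$ changing $Z$ is $1\ot f(v)$. The part changing $X$ is conjugate under $\cR_{X,Z}$ to $1\ot f(v)$ on $Z\odot X$, so it has only the poles of $B_X(v)$. Now use $J^{-1}_{X\odot Z,W}=J_{X,Z}J^{-1}_{Z,W}J^{-1}_{X,Z\odot W}$. It shows that the part of $B_{X\odot Z}(v)$ changing $X$ differs from $B_X(v)\cR_{Z,v}$ by terms which depend on $v$ only through $B_Z(v)$.

(iv) Take $X=V(u_1)\ot V(u_2)$. The corner block of \eqref{J} reads
\[
\Big(\ad\Theta+\sum_jv_j\Big)\bar B_X(\bv)=\sum_{H\sqcup I,\ H\ne\emptyset}\bar B_X(I)\,z_H,
\]
where $z_H:E(H)\to\g_{-|H|}$ does not depend on $u_1,u_2$. On $X$ we have $\Theta=u_1h\ot1+u_2\,1\ot h+\mathrm{const}$. By induction,
\[
\bar B_X(\bv)(\,\cdot\ot y)=-u_1^{-1}z\ot1-u_2^{-1}1\ot z+O(|u|^{-2})
\]
along generic rays, where $z=z_\bv(y)/m$. By (i), the denominator of the remainder has leading form $u_1^iu_2^j$. The estimate therefore also holds on the line $u_1+u_2=\ka$. The claim for $B$ follows from \eqref{inv}.
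\end{proof}

\section{Reflection of excitations at the boundaries}

\subsection{A single excitation}

\begin{lemma}\label{L:Xi}
Let $K(u)\in U(u)$ be adapted. On the subspace of $E_a$ anticommuting with $G$ there is an endomorphism $\Xi$, independent of $u$, such that $f_1\cdot K+(\Xi f)_0\cdot K=0$.
\end{lemma}

\begin{proof}
Let $\Omega_j$ be the part of $P-Q$ which lowers the first factor by $j$. Then $\Delta\Theta=\Theta\ot1+1\ot\Theta+\sum_{j>0}j\,\Omega_j$. Invariance of $P-Q$ gives $[\Omega_j,f\ot1]=-[\Omega_{j+1},1\ot f]$, whence
\[
\Delta f_1=f_1\ot1+1\ot f_1-\sum_{j\ge0}[f\ot1,\Omega_j].
\]
Thus $f_0\cdot K=fK-Kf$, and by \eqref{theta} the block of $f_1\cdot K$ from $V_p$ to $V_{p+1}$ is that of
\begin{equation}\label{f1}
(u-s_p)(fK+Kf)+\tr_{\le p}(K)\,f\mp[2p>k]\,fK^t\mp[2p\ge k]\,K^tf .
\end{equation}

In case (a) put $\delta_p=d+\frac12\tr_{\le p}G$. By \eqref{s}, expression \eqref{f1} equals $2u\delta_pf\pm\varepsilon u\,[2p=k]fG$, while $f_0\cdot K=2ufG$. So we take
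\begin{equation}\label{Xi}
\Xi f=-\sum_p\delta_p\,fG\,\Pi_p\mp\frac\varepsilon2\,[2a=k]\,f .
\end{equation}
This lies in $\g$, because $(fG\Pi_p)^t=\varepsilon fG\Pi_{k-p}$ and $\delta_{k-p}=-\varepsilon\delta_p$.

In case (b) we may assume that $K$ is diagonal. Up to exchanging $(r,c)$ with $(\bar r,c')$, it suffices to treat $f=e_{ri}-e_{\bar\imath\bar r}$ with $e_i\in V_p$ and $e_r\in V_{p+1}$. By \eqref{f1}, the entries $(r,i)$ and $(\bar\imath,\bar r)$ of $f_1\cdot K$ are those of $f_0\cdot K$ multiplied by $s_p-c$ and by $c'+1-s_{k-p}$. These numbers agree, so $\Xi f=(c-s_p)f$. In case (c) the same formula gives $\Xi=c-\frac12$ on $e_{21}-e_{43}$ and $\Xi=c'-\frac12$ on $e_{31}-e_{42}$, whenever these have degree $-1$.
\end{proof}

\begin{defn}
Let $\cK_K(v):E(v)\to E(-v)$ equal $-1$ on the elements commuting with $G$, and $(v-\Xi)(v+\Xi)^{-1}$ on those anticommuting with $G$. The nested reflection matrices are $\cK^-(v)=\cK_{K^-}(v)$ and $\cK^+(v)=\cK_{K^+}(-v)$.
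\end{defn}

Note that $\cK^\pm(-v)\cK^\pm(v)=1$.

\begin{lemma}\label{L:single}
For $f\in E(v)$,
\[
\big(f(v)+(\cK^-(v)f)(-v)\big)\varphi^-=0,\qquad \varphi^+\big(f(v)+(\cK^+(v)f)(-v)\big)=0 .
\]
\end{lemma}

\begin{proof}
Pass to $V(u)\odot V(\ka-u)$, where $\varphi^-$ lies in $\bigoplus_pV_p\ot V_{p'}$. By Lemma \ref{L:J}(iii), the component of $f(v)\varphi^-$ in $V_{p+1}\ot V_{p'}$ comes from the summands $p$ and $p+1$. By \eqref{theta} it has only the simple poles $v=\pm(u-s_p)$. It is therefore the corresponding component of
\[
\frac{(vf_0+f_1)\varphi^-}{v^2-(u-s_p)^2}.
\]
With $f'=\cK^-(v)f$, the first identity becomes $v(f-f')_0\varphi^-+(f+f')_1\varphi^-=0$, which holds by Lemma \ref{L:Xi}. The second follows, because the adjoint of $f(v)$ under $\langle\,,\rangle$ is $f(-v)$.
\end{proof}

\begin{lemma}\label{L:RE}
(i) We have
\begin{align*}
(\cK^-(v)\ot1)\,\cR_{U,v}(\varphi^-\ot f)&=\cR_{U,-v}\big(\varphi^-\ot\cK^-(v)f\big),\\
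\cK^+(v)\,(1\ot\varphi^+)\,\cR_{U,v}&=(1\ot\varphi^+)\,\cR_{U,-v}\,(1\ot\cK^+(v)).
\end{align*}

(ii) On $E(v)\ot E(v')$ we have $(\cR\,\cK^-_1)^4=(\cR\,\cK_2^+)^4=1$. Here the subscript indicates the tensor factor, and each operator is evaluated at the rapidities it acts on.
\end{lemma}

\begin{proof}
Let $a$ be the colour of $v$. Let $j_\pm(f)$ be the residue of $f(v)\varphi^-$ at $v=\pm(u-s_a)$. Lemma \ref{L:single} gives $j_+=j_-\cK^-(u-s_a)$. As $u\to\infty$ we have $J_{V(u),V(\ka-u)}\to1$, so the leading term of $j_+(f)$ has the block $fG^-\Pi_a$. Hence $j_\pm$ are injective for generic $u$.

By Lemma \ref{L:J}(i), the relations \eqref{KT} hold with $\cR$ in place of $\sigma$. Thus $\cR_{U',U}(\varphi'^-\ot\varphi^-)=\lambda\,\varphi^-\ot\varphi'^-$ with $\lambda\ne0$. Apply the residue of $f(v)$ and use Lemma \ref{L:poles}(iii). With $v=u-s_a$ this gives
\begin{equation}\label{jj}
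\cR_{U',U}\big(\varphi'^-\ot j_\pm(f)\big)=\lambda\,(j_\pm\ot1)\,\cR_{U',\pm v}(\varphi'^-\ot f).
\end{equation}
Comparing the two signs and cancelling $j_-$ proves the first identity of (i).

Let $v'=u'-s_b$ have colour $b$. Apply $B_{U\odot U'}$ to $\varphi^-\ot\varphi'^-$, and take its double residue at each of the eight signed permutations of $(v,v')$. These eight maps are related by $\cR$. By Lemma \ref{L:poles}(ii), each is a product of two single residues, the one in the first argument acting first. That residue sends $\varphi^-\ot\varphi'^-$ either to a multiple of the left-hand side of \eqref{jj} or to $\varphi^-\ot j'_\pm(f')$. So the maps are also related by $\cK^-_1$. As $u'\to\infty$, the leading term of the map at $(v,v')$ has the block $f\ot f'\mapsto j_+(f)\ot f'G^-\Pi_b$, by \eqref{lax}. The map is thus injective, and going once round the eight points gives $(\cR\cK_1^-)^4=1$.

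For $\cK^+$, let $j_\pm(f)\in U^*$ be the residue of $\varphi^+f(v)$. It is injective in $f$ by adjointness. Compose the second relation of \eqref{KT} with the residue of $f(v)$, and argue as for \eqref{jj}. For (ii) use $(\varphi^+\ot\varphi'^+)\bar B_{U\odot U'}$, in which the residue in the last argument stands next to the covector.
\end{proof}

\subsection{Multiple excitations}

Let $\mathfrak W_m=\mathfrak S_m\ltimes\Z_2^m$ be the group of signed permutations. Call a family $y_\pi\in E(\pi\bv)$, $\pi\in\mathfrak W_m$, \emph{$K^-$-invariant} if adjacent transpositions act on it by $\cR$ and the sign change of the first rapidity acts by $\cK^-$. Call it \emph{$K^+$-invariant} if instead the sign change of the last rapidity acts by $\cK^+$. By Lemma \ref{L:RE}(ii), every vector of $E(\bv)$ extends to a unique family of either kind.

\begin{prop}\label{P:kill}
Let $m\ge1$. For $K^-$-invariant and $K^+$-invariant families, respectively,
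\[
\sum_{\pi\in\Z_2^m}B_U(\pi\bv)(\varphi^-\ot y_\pi)=0,\qquad
\sum_{\pi\in\Z_2^m}\varphi^+B_U(\pi\bv)(\,\cdot\ot y_\pi)=0 .
\]
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being Lemma \ref{L:single}. Let $m\ge2$, let $\bv$ be generic, and denote the first sum by $F(u)$.

By Lemma \ref{L:poles}(i), the poles of $F$ in $u$ lie on hyperplanes $v_j=\pm u+\mathrm{const}$. Move $\pm v_j$ to the first place. By Lemmas \ref{L:poles}(ii) and \ref{L:single}, the principal parts of two terms which differ only in the sign of $v_j$ cancel. So $F$ is a polynomial in $u$. Moreover $F(0)=0$, since $K^-(0)$ lies in a one-dimensional submodule of $U(0)$.

Write $G=G^-$. By Lemma \ref{L:poles}(iv), $F$ is constant in case (a), and hence zero. In cases (b) and (c) we get $F(u)=u(zG+Gz)$ with $z\in\g_{-m}$. In case (c) this vanishes, as all root vectors anticommute with $G$. In case (b) it equals $2uz_0$, where $z_0$ is the component of $z$ in $\mfso_{N-2}$.

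Let $x\in\mfso_{N-2}\cap\g_1$. Then $x\varphi^-=0$ and $(x,\cK^-(v)f)=-(x,f)$. Compute $x\cdot F$ from \eqref{comm}. In the first sum, the terms with opposite signs of the rapidity in $H$ cancel, by Lemma \ref{L:RE}(i). The second sum vanishes by the induction hypothesis, applied to $H$. Hence $[x,z_0]=0$. By Definition \ref{D:adapted}, these $x$ generate the part of $\mfso_{N-2}$ of positive degree. No non-zero element of negative degree commutes with all of that part, so $z_0=0$.

For the second identity we carry the version with $\bar B$ through the induction as well. By \eqref{inv} and the induction hypothesis, the sums with $B$ and with $\bar B$ differ only in sign. The one with $\bar B$ has no poles in $u$, by the second half of Lemma \ref{L:poles}(ii). It vanishes at $u=\ka$, where $\varphi^+$ is a multiple of the trace. As before, it is zero except possibly in case (b), where it is a multiple of $A\mapsto(\ka-u)\tr(z_0A)$. Compose it with $x$ and use \eqref{comm}. Now the first sum vanishes by induction, applied to $I$, and the second vanishes because $(x,f+\cK^+(v)f)=0$. So again $z_0=0$.
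\end{proof}

\section{Nested algebraic Bethe ansatz}

\subsection{Nested transfer matrix and Bethe vectors}

The nested quantum space is $M^{(1)}(\bv)=M^0\ot E(\bv)$. The nested transfer matrix acts on it by
\[
\tau^{(1)}(u)\,\Phi=(1\ot\varphi^+)\,\cR_{U,\bv}\,\cR_{U,M}(\varphi^-\ot\Phi).
\]
To make it explicit, let $D(u)$ be $\cR_{V(u),\bv}\cR_{V(u),M}$ with the flip removed. This matrix is block-diagonal. It is the product of the Lax operators \eqref{lax} and of the block-diagonal part of $T(u)$ restricted to $M^0$.

\begin{lemma}\label{L:hatK}
We have
\begin{equation}\label{nested}
\tau^{(1)}(u)=\tr\big(\hat K^+(\ka-u)^t\,D(u)\,\hat K^-(u)\,D^t(\ka-u)\big),
\end{equation}
where $\hat K(u)$ has the diagonal blocks
\[
\hat K_p=K_p+\frac{\tr_{\le p-1}K}{2u-n_{p-1}}\quad(p\le p'),\qquad
\hat K_p=\tilde K_p+\frac{\tr_{\ge p}\tilde K}{2\ka-2u-n_{p'}}\quad(p>p'),
\]
and $\tilde K=K\mp K^t/(2u-\ka)+\tr K/(2u-2\ka)$.
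\end{lemma}

\begin{proof}
Formula \eqref{nested} holds with $\hat K=J_{V(u),V(\ka-u)}K$, because the adjoint of $J^{-1}$ on $U(u)$ is $J$ on $U(\ka-u)$. On block-diagonal matrices,
\[
(\Delta\Theta\,A)_p=\vartheta_pA_p+\sum_{l<p}(p-l)\big(\pm\delta_{lp'}(A^t)_p-\tr A_l\big),\qquad \vartheta_p-\vartheta_{p+1}=2u-2s_p .
\]
The map $A\mapsto(JA)_p$ is the unique left eigenvector with eigenvalue $\vartheta_p$ that is the identity on the block $p$. For $p\le p'$ the stated formula has this property, since
\[
\vartheta_l-\vartheta_p=(p-l)(2u-n_{p-1})+\sum_{l<j<p}(j-l)\dim V_j\qquad(l<p).
\]
For $p>p'$, note that $A\mapsto\pm\tilde A^t$ is the intertwiner $PR(2u-\ka):U(u)\to U(\ka-u)$. Compose it with the first formula for the block $p'$ of $U(\ka-u)$, transpose, and correct by a multiple of the trace so as to get the identity on the block $p$. The result is the second formula.
\end{proof}

We call $\bv$ \emph{regular} if the following hold for all choices of signs and all $i\ne j$. The operators $\cR(\pm v_i,\pm v_j)$ and $\cK^\pm(\pm v_j)$ are finite, $B_M(\pm v_j)$ is finite on $M^0\ot E(v_j)$, and $\cR_{M,\pm v_j}$ is invertible on this space. By Lemma \ref{L:poles}, each $B_M(\pi\bv)$ is then finite on $M^{(1)}(\pi\bv)$.

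Define maps between the spaces $M^{(1)}(\pi\bv)$ by
\[
\sr_0=\cR^{-1}_{M,-v_1}\,\cK^-(v_1)\,\cR_{M,v_1},\qquad \sr_j=\cR(v_j,v_{j+1})\quad(0<j<m),\qquad \sr_m=\cK^+(v_m),
\]
where $v_1,\dots,v_m$ are the rapidities of the space acted on. By the braid relations and Lemma \ref{L:RE}(ii), they satisfy the relations of the affine Weyl group of type $C_m$. By Lemma \ref{L:RE}(i), they intertwine the nested transfer matrices. The kernel of the map from this group to $\mathfrak W_m$ is generated by the commuting translations
\[
Z_j=\sr_j\cdots\sr_{m-1}\,\sr_m\,\sr_{m-1}\cdots\sr_1\,\sr_0\,\sr_1\cdots\sr_{j-1}\qquad(1\le j\le m).
\]
The operator $Z_j$ acts on $M^{(1)}(\bv)$ and carries the excitation $v_j$ once round the chain.

\begin{defn}
For $\Phi\in M^{(1)}(\bv)$ and $\pi\in\mathfrak W_m$, let $\Phi_\pi\in M^{(1)}(\pi\bv)$ be obtained from $\Phi$ by means of $\sr_0,\dots,\sr_{m-1}$. The Bethe vector is
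\[
\Psi(\bv;\Phi)=\sum_{\pi\in\Z_2^m}B_M(\pi\bv)\,\Phi_\pi\ \in M .
\]
\end{defn}

We can now state our main result.

\begin{thrm}\label{T:main}
Let $M$ be a tensor product of finite-dimensional irreducible $Y(\g)$-modules, and let $K^+$ and $K^-$ be adapted to the same block decomposition. Let $\bv$ be regular, and let $\Phi\in M^{(1)}(\bv)$ satisfy $\tau^{(1)}(u)\Phi=\Lambda(u)\Phi$ for all $u$. Then
\[
\tau(u)\,\Psi(\bv;\Phi)=\Lambda(u)\,\Psi(\bv;\Phi),
\]
provided that the Bethe equations
\begin{equation}\label{BE}
Z_j\Phi=\Phi\qquad(1\le j\le m)
\end{equation}
hold.
\end{thrm}

\begin{proof}
Let $u$ be generic. The left-hand side of \eqref{exch} and all $B_U(I)$ are finite at every $\pi\bv$. By induction on $|H|$, so are the operators $C(H)\cR_{U,M}$. Apply \eqref{exch} at $\pi\bv$ to $\varphi^-\ot\Phi_\pi$, contract with $\varphi^+$, and sum over $\pi\in\Z_2^m$.

On the left, fix a splitting with $H\ne\emptyset$ and fix the signs in $I$. As the signs and the order of $H$ vary, the vectors $\cR_{M,H}\Phi_\pi\in E(H)\ot M^0\ot E(I)$ form a $K^-$-invariant family in the factor $E(H)$. Their contribution vanishes by Proposition \ref{P:kill}. Only $H=\emptyset$ remains, and by \eqref{tau} it gives $\tau(u)\Psi(\bv;\Phi)$.

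By \eqref{BE}, the affine Weyl group acts on $\Phi$ through $\mathfrak W_m$. The family $\Phi_\pi$ is therefore also invariant under $\sr_m$. On the right, fix a splitting with $I\ne\emptyset$ and fix the signs in $H$. We obtain a $K^+$-invariant family in the factor $E(I)$, and its contribution vanishes by Proposition \ref{P:kill}. Only $I=\emptyset$ remains. Both boundary states have degree zero, so only the part of $C(\pi\bv)$ preserving the degree of $U$ contributes. By Lemma \ref{L:B}, the right-hand side equals
\[
\sum_{\pi\in\Z_2^m}B_M(\pi\bv)\,\tau^{(1)}(u)\,\Phi_\pi .
\]
Finally, $\tau^{(1)}(u)\Phi_\pi=\Lambda(u)\Phi_\pi$, because the $\sr_j$ intertwine the nested transfer matrices.
\end{proof}

\begin{rmk}
The theorem does not assert that $\Psi\ne0$. A sufficient condition is that $\Phi\ne0$, that $M=M_1\ot\dots\ot M_m$ with $\bv$ regular for each $M_i$, and that for each $i$ the maps $B_{M_i}(\pm v_j)$ embed $\bigoplus_{j,\pm}M_i^0\ot E(\pm v_j)$ in $M_i$. Indeed, by \eqref{cop1} the component of $\Psi$ lying one degree below the top in every $M_i$ is then the image of the family $(\Phi_\pi)$ under an injective map.
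\end{rmk}

\subsection{Diagonal and rank-breaking boundaries}

Take the finest decomposition. All blocks are lines, except for a middle plane when $\g=\mfso_{2n}$, and $\lv$ is the Cartan subalgebra. An adapted matrix is either diagonal or \emph{rank-breaking}. The latter means that $\g=\mfso_{2n}$ and that $G$ interchanges $\C e_n$ and $\C e_{n+1}$.

Let $\eta$ be the highest vector of $M$, with $T_{ll}(u)\eta=\lambda_l(u)\eta$ and $\xi_i(v)\eta=a_i(v)\eta$. Let $k^\pm_i(v)$ be the eigenvalue of $\cK_{K^\pm}(v)$ on $x_i^-$. It is given by Lemma \ref{L:Xi}, and is defined unless $K^\pm$ is rank-breaking and $i\in\{n-1,n\}$. Attach a simple root $\alpha_{i_j}$ to each $v_j$, and put $\Phi_0=\eta\ot x^-_{i_1}\ot\dots\ot x^-_{i_m}$ and
\[
\mathsf D(u)=\diag\big(\lambda_1(u),\dots,\lambda_N(u)\big)\prod_{j=1}^m\Big(I-\sum_p\frac{[x^+_{i_j},\,x^-_{i_j}\Pi_p]}{v_j-u+s_p}\Big).
\]

\begin{crl}\label{C:cartan}
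Let $\bv$ be regular. Suppose that for every $j$, with $i=i_j$,
\begin{equation}\label{BE2}
k_i^-(v_j)\,k_i^+(v_j)\,\frac{a_i(v_j)}{a_i(-v_j)}=\prod_{l\ne j}S_{ii_l}(v_j-v_l)\,S_{ii_l}(v_j+v_l),
\end{equation}
with the following changes for $\{i,i^*\}=\{n-1,n\}$.

(1) If both boundaries are rank-breaking, replace $k_i^-k_i^+$ by the eigenvalue of $\mathrm{Ad}(G^+G^-)$ on $x^-_i$. Replace $i$ by $i^*$ in $a_i(-v_j)$ and in $S_{ii_l}(v_j+v_l)$.

(2) If exactly one boundary is rank-breaking, omit its factor $k^\pm_i$. Impose only the product of the equations written for $i$ and for $i^*$.

Put $\Phi=\prod_j(1+Z_j)\Phi_0$. Then $\tau(u)\Psi(\bv;\Phi)=\Lambda(u)\Psi(\bv;\Phi)$ with
\[
\Lambda(u)=\tr\big(\hat K^+(\ka-u)^t\,\mathsf D(u)\,\hat K^-(u)\,\mathsf D^t(\ka-u)\big).
\]
\end{crl}

\begin{proof}
By \eqref{lax}, $\cR_{X,v}(y\ot x_i^-)=x_i^-\ot\xi_i(v)y$. So $D(u)\Phi_0=\mathsf D(u)\Phi_0$, and $\Phi_0$ has the eigenvalue $\Lambda(u)$ by \eqref{nested}. The same is true of $\Phi$. Applying this formula to $X=W(v')$ shows that $\cR(v,v')$ sends $x_i^-\ot x_l^-$ to $S_{il}(v-v')\,x_l^-\ot x_i^-$.

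For a rank-breaking boundary, \eqref{Xi} vanishes on the colour next to the middle block. There $\cK_K=-\mathrm{Ad}\,G$, which interchanges the lines of $x^-_{n-1}$ and $x^-_n$. Multiplying the factors of $Z_j$, we find that the stated equations say $Z_j\Phi_0=\Phi_0$, or $Z_j^2\Phi_0=\Phi_0$ in case (2). The $Z_j$ commute, so \eqref{BE} holds for $\Phi$.
\end{proof}

The setting of \cite{GeRe} is that of even $N$, scalar $K^+$ and diagonal $K^-$, after a shift of the spectral parameters. Even there, Corollary \ref{C:cartan} removes the restriction on the representations.

\begin{exam}\label{E:incomplete}
Let $\g=\mfsp_{2n}$ with $n\ge2$, and let both boundaries be of the form (a) with $G=\diag(-1,1,\dots,1,-1)$. Then $\Xi x_1^-=\xi x_1^-$ with $2\xi=1-n$. Take $M=V(z_1)\ot\dots\ot V(z_{n-1})$ with generic $z_l$, and one rapidity attached to $\alpha_1$. Equation \eqref{BE2} becomes
\[
(v-\xi)^2\prod_l\big((v-\tfrac12)^2-z_l^2\big)=(v+\xi)^2\prod_l\big((v+\tfrac12)^2-z_l^2\big).
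\]
The terms of degree $2n$ and $2n-1$ cancel. So there are at most $n-2$ pairs $\pm v$ of non-zero solutions, and $v=0$ gives $\Psi=0$. The corresponding weight space has dimension $n-1$ and consists of highest vectors for the symmetry algebra $\mfsp_2\oplus\mfsp_{2n-2}$. Hence these Bethe vectors do not generate $M$ under the symmetry algebra.
\end{exam}

\subsection{Boundaries in general position}

Write \eqref{nested} as $\tau^{(1)}=\sum_p\tau_p$, where $\tau_p$ is the trace over $V_p$. Lemma \ref{L:RE}(i) holds block by block, so each $\tau_p$ commutes with the $Z_j$.

\begin{crl}\label{C:xxx}
Let $K^\pm$ satisfy the assumptions of Lemma \ref{L:position}. Then Theorem \ref{T:main} applies for every $M$, and the nested transfer matrices are as follows.

(i) If $\dim V_p=1$, then $\tau_p(u)$ is a scalar. For a middle plane it is diagonal with respect to the splittings of the reducible spaces $E(v_j)$.

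(ii) If $\dim V_p=2$ and $p<p'$, then $\tau_p(u)$ is a scalar multiple of the transfer matrix of an open XXX chain. Its spectral parameter is $\zeta=u-n_{p-1}/2$, and its boundary matrices have the form $\zeta G^-_p+\mathrm{const}$ and $(\zeta-1)G^+_p+\mathrm{const}$. Moreover, $\tau_{p'}(u)$ is a scalar multiple of $\tau_p(\ka-u)$.

The XXX chains for different $p<p'$ act on different tensor factors of $M^{(1)}(\bv)$.
\end{crl}

\begin{proof}
The semisimple part of $\lv$ has one copy of $\mfsl_2$ for each pair of planes $V_p$, $V_{p'}$ with $p<p'$. The top subspace of each irreducible factor of $M$, and each summand of $E(v_j)$, is a tensor product of irreducible modules over the corresponding Yangians $Y(\mfsl_2)$. Each factor of $D(u)$ comes from an intertwiner of $Y_\lv$-modules. It is therefore a scalar on a line $V_p$, diagonal on a middle plane, and a multiple of an $\mfsl_2$ Lax operator on the other planes. By \eqref{lax}, the multiple is the same on both summands of a reducible $E(v_j)$. This proves (i) and the last claim.

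By \eqref{theta} for the finest decomposition, $V_p(u)$ and $V_{p'}(\ka-u)$ are the two-dimensional $Y(\mfsl_2)$-modules with parameters $\zeta$ and $1-\zeta$. Thus $D^t(\ka-u)$ on $V_p$ is a multiple of the inverse monodromy matrix at $-\zeta$, as in \cite{Sk}.

Each of the matrices (a), (b), (c) satisfies $\tilde K(u)\propto K(\ka-u)^t$, as one checks directly. In the present decomposition each is proportional to $uG+\mathrm{const}$ on the blocks with $p<p'$. Lemma \ref{L:hatK} then gives the stated boundary matrices. The same symmetry says that the intertwiner $U(u)\to U(\ka-u)$ matches the boundary states of the two spaces up to scalars. It exchanges the blocks $p$ and $p'$, which relates $\tau_{p'}(u)$ to $\tau_p(\ka-u)$.
\end{proof}

\begin{rmk}
The $2\times2$ matrices $G_p^+$ and $G_p^-$ need not commute. Eigenvectors of XXX chains with such boundaries are constructed, for spin $\frac12$, in \cite{BeCr,KMNT}. Whenever the joint spectrum of the $\tau_p$ is simple, their eigenvectors are eigenvectors of the $Z_j$, and \eqref{BE} is a system of $m$ scalar equations for the $m$ rapidities.

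The pairs excluded from Lemma \ref{L:position} are still covered by Theorem \ref{T:main} when they share a block decomposition. For example, two boundaries of the form (b) in general position, with $N\ge6$, differ from scalars only on a non-degenerate subspace of dimension $4$. They are thus adapted to a decomposition into lines and a middle block of dimension $4$ or $5$.
\end{rmk}

\begin{thebibliography}{KKMNST}

\bibitem[AACDFR]{AACDFR} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat, E. Ragoucy, \emph{Classification of reflection matrices related to (super-)Yangians and application to open spin chain models}, Nucl. Phys. B \textbf{668} (2003), {\tt arXiv:math/0304150}.

\bibitem[AMR]{AMR} D. Arnaudon, A. Molev, E. Ragoucy, \emph{On the $R$-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e \textbf{7} (2006) 1269--1325.

\bibitem[BeCr]{BeCr} S. Belliard, N. Cramp\'e, \emph{Heisenberg XXX model with general boundaries: eigenvectors from algebraic Bethe ansatz}, SIGMA \textbf{9} (2013) 072.

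\bibitem[Ch]{Ch} I. V. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977--983.

\bibitem[CYSW]{CYSW} J. Cao, W.-L. Yang, K. Shi, Y. Wang, \emph{Nested off-diagonal Bethe ansatz and exact solutions of the $su(n)$ spin chain with generic integrable boundaries}, JHEP \textbf{04} (2014) 143.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985) 254--258.

\bibitem[EKP]{EKP} B. Enriquez, S. Khoroshkin, S. Pakuliak, \emph{Weight functions and Drinfeld currents}, Comm. Math. Phys. \textbf{276} (2007), {\tt arXiv:math/0610398}.

\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999) 163--205.

\bibitem[Ga]{Ga} M. Gaudin, \emph{Boundary energy of a Bose gas in one dimension}, Phys. Rev. A \textbf{4} (1971) 386--394.

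\bibitem[GeRe]{GeRe} A. Gerrard, V. Regelskis, \emph{Nested algebraic Bethe ansatz for orthogonal and symplectic open spin chains}, {\tt arXiv:1909.12123}.

\bibitem[GhZa]{GhZa} S. Ghoshal, A. Zamolodchikov, \emph{Boundary $S$-matrix and boundary state in two-dimensional integrable quantum field theory}, Int. J. Mod. Phys. A \textbf{9} (1994) 3841--3885.

\bibitem[Go]{Go} T. Gombor, \emph{Nonstandard Bethe Ansatz equations for open $O(N)$ spin chains}, Nucl. Phys. B \textbf{935} (2018) 310--343, {\tt arXiv:1712.03753}.

\bibitem[GoPa]{GoPa} T. Gombor, L. Palla, \emph{Algebraic Bethe Ansatz for $O(2N)$ sigma models with integrable diagonal boundaries}, JHEP \textbf{02} (2016) 158.

\bibitem[GoPo]{GoPo} T. Gombor, B. Pozsgay, \emph{On factorized overlaps: algebraic Bethe ansatz, twists, and separation of variables}, Nucl. Phys. B \textbf{967} (2021) 115390.

\bibitem[GT]{GT} S. Gautam, V. Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. \textbf{29} (2016) 775--824.

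\bibitem[GTW]{GTW} S. Gautam, V. Toledano Laredo, C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, {\tt arXiv:1907.03525}.

\bibitem[KKMNST]{KKMNST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov, V. Terras, \emph{Correlation functions of the open XXZ chain I}, J. Stat. Mech. (2007) P10009, {\tt arXiv:0707.1995}.

\bibitem[KMNT]{KMNT} N. Kitanine, J. M. Maillet, G. Niccoli, V. Terras, \emph{The open XXX spin chain in the SoV framework: scalar product of separate states}, {\tt arXiv:1606.06917}.

\bibitem[Kn]{Kn} H. Knight, \emph{Spectra of tensor products of finite dimensional representations of Yangians}, J. Algebra \textbf{174} (1995) 187--196.

\bibitem[Li]{Li} G.-L. Li et al., \emph{Exact solutions of the $C_n$ quantum spin chain}, Nucl. Phys. B \textbf{965} (2021) 115333.

\bibitem[LiSh]{LiSh} G.-L. Li, K.-J. Shi, \emph{The algebraic Bethe ansatz for open vertex models}, {\tt arXiv:hep-th/0611127}.

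\bibitem[LPR]{LPR} A. Liashyk, S. Pakuliak, E. Ragoucy, \emph{Bethe vectors in quantum integrable models with classical symmetries}, {\tt arXiv:2601.00713}.

\bibitem[Sk]{Sk} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375--2389.

\bibitem[We]{We} C. Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018) 289--332.

\bibitem[Ya]{Ya} C. N. Yang, \emph{Some exact results for the many-body problem in one dimension with repulsive delta-function interaction}, Phys. Rev. Lett. \textbf{19} (1967) 1312--1315.

\end{thebibliography}
\end{document}
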